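\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\set}[2]{\left\{#1 \;\middle|\; #2\right\}}
\newcommand{\IRR}{\mathrm{IRR}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RA}[1]{\Longrightarrow_{#1}}
\newcommand{\RAS}[1]{\Longrightarrow^{*}_{#1}}

\begin{document}
\title{Church-Rosser representations of optimal size for all regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every regular language is a union of classes of a finite, confluent and length-reducing rewriting system of finite index. We determine how large this index has to be. For a monoid with $n$ elements and an alphabet with $m$ letters, the worst case is $m^{\Theta(n\log^*(mn))}$. The upper bound holds for all finite monoids, and the representation contains only groups which occur in the monoid. The lower bound holds already for the language of words whose length is divisible by $n$. The previous bounds were single exponential from below and, for monoids whose subgroups are abelian, quadruple exponential from above. Over a fixed alphabet we also obtain Parikh-reducing systems of index $2^{\Oh(n\log^* n)}$ for commutative monoids, and subword-reducing systems of index $2^{n^{\Oh(1)}}$ for all monoids.
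\end{abstract}

\section{Introduction}
McNaughton, Narendran and Otto \cite{MNO88} call a language Church-Rosser congruential if it consists of finitely many classes of a finite, confluent and length-reducing rewriting system. Whether all regular languages have this property remained open for more than twenty years. Partial results were obtained in \cite{NW02,RT03,DKW12}, among others, and Diekert, Kufleitner, Reinhardt and Walter \cite{DKRW15} gave a positive answer. They showed that every homomorphism $\varphi:A^*\to M$ to a finite monoid factorizes through a finite monoid $A^*/S$ presented by such a system $S$. The monoid $A^*/S$ is called a Church-Rosser representation of $\varphi$.

Their proof is a nested induction on the monoid and the alphabet, and it produces very large representations. The size was investigated by Walter \cite{Wal17}, who works with the more restrictive Parikh-reducing systems. Let $m=\abs A$ and $n=\abs M$. For abelian groups, and for monoids all of whose subgroups are abelian, he obtains the upper bounds
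\[
2^{2^{m^{\Oh(n^2)}}}\qquad\text{and}\qquad 2^{2^{m^{\Oh((n+1)!)}+n}},
\]
respectively. His lower bound, valid for all length-reducing systems, is $(m^n-1)/(m-1)$. He asks for better bounds in both directions, and he asks which algebraic properties a representation can preserve.

Our main result closes the gap for length-reducing systems and arbitrary finite monoids. For all $m,n\geq 2$, the worst-case size of a smallest Church-Rosser representation is
\[
m^{\Theta(n\log^*(mn))},
\]
where $\log^*$ is the iterated logarithm and the implied constants are absolute (Corollary~\ref{cor:tight}). Over a fixed alphabet the answer is thus $2^{\Theta(n\log^* n)}$. In particular, no bound of the form $m^{\Oh(n)}$ holds. The upper bound is also valid for weight-reducing systems, independently of the weight. Its proof does not use the theorem of \cite{DKRW15} and gives a short new proof of that theorem, without local divisors and without induction on the monoid or the alphabet. On the algebraic side, every subgroup of our representation embeds into $M$. In contrast, we show that some homomorphisms to groups have no representation which is itself a group, as was expected in \cite{Wal17}.

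The construction also gives small systems of the more restrictive kinds, if the alphabet is fixed. For commutative monoids we obtain Parikh-reducing systems of index $2^{\Oh(n\log^* n)}$, which matches the lower bound. For arbitrary monoids we obtain subword-reducing systems of index $2^{n^{\Oh(1)}}$. This needs no hypothesis on the subgroups; the existence of such systems was left open in \cite{Wal17,DF17}.

The iterated logarithm is the cost of breaking symmetry by a local rule. We use the two kinds of rewriting rules from \cite{DKRW15,Wal17}, but we choose the markers in these rules so that they are always far apart. Such markers go back to Krieger \cite{Kri82}. Short ones are obtained from the deterministic coin tossing of Cole and Vishkin \cite{CV86}, as in locally consistent parsing \cite{MSU97,BGP20}. For the lower bound we show that every Church-Rosser system for a cyclic group has to break symmetry. We then apply the shift graph argument of Erd\H{o}s and Hajnal \cite{EH68}, which also underlies Linial's lower bound for distributed colouring \cite{Lin92}.

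\section{Preliminaries}
\paragraph*{Words and Languages}
Alphabets are finite and nonempty, and the empty word is written $1$. The length of $w\in A^*$ is $\abs w$, and $\abs w_a$ counts the occurrences of the letter $a$. A \emph{weight} is a homomorphism $A^*\to\mathbb N$ which is positive on letters. A \emph{factor} of $w$ consists of consecutive letters of $w$, whereas a \emph{subword} is obtained by deleting arbitrary letters. A set $K\subseteq A^+$ is a \emph{prefix code} if no element of $K$ is a prefix of another one. In this case $K^*$ is free on $K$, and we may regard $K$ as an alphabet.

\paragraph*{Algebra}
A homomorphism $\varphi:A^*\to M$ \emph{recognizes} $L$ if $L=\varphi^{-1}(\varphi(L))$. The regular languages are those recognized by homomorphisms to finite monoids. A \emph{subgroup} of $M$ is a subsemigroup which is a group. Let $\abs M=n$ and $x\in M$. There is a unique number $\pi$ with $1\leq\pi\leq n$ such that, for all $j\geq n$ and $i\geq 0$, we have $x^{j+i}=x^j$ if and only if $\pi$ divides $i$. We call $\pi$ the \emph{cycle length} of $x$. The identity $(yx)^{j+1}=y(xy)^jx$ shows that $xy$ and $yx$ have the same cycle length.

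\paragraph*{Combinatorics on Words}
A number $p\geq1$ is a \emph{period} of $a_1\cdots a_r$ if $a_i=a_{i+p}$ whenever both sides are defined. A nonempty word is \emph{primitive} if it is not a power of a shorter word. The words $xy$ and $yx$ are \emph{conjugate}, and conjugates of primitive words are primitive.

\begin{theorem}[Fine and Wilf \cite{FW65}]\label{thm:fw}
A word of length at least $p+q-\gcd(p,q)$ with periods $p$ and $q$ has the period $\gcd(p,q)$.
\end{theorem}

\paragraph*{Rewriting systems}
A \emph{system} over $A$ is a set $S$ of rules $\ell\to r$ with $\ell,r\in A^*$. We write $x\ell y\RA{S}xry$ for a rewriting step and $\RAS{S}$ for a finite, possibly empty, sequence of steps. The quotient of $A^*$ by the congruence generated by $S$ is $A^*/S$, and its size is the \emph{index} of $S$. The set of \emph{irreducible} words, to which no rule applies, is $\IRR_S(A^*)$. The system is \emph{confluent} if any two descendants of a word have a common descendant.

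We use two standard facts about systems without infinite derivations, see \cite{BO93}. First, such a system is confluent as soon as the results of any two steps at overlapping occurrences of left sides have a common descendant. Second, if it is confluent, then each class contains exactly one irreducible word, its \emph{normal form}.

A system is \emph{length-reducing} (\emph{weight-reducing}) if each rule decreases the length (the given weight). A length-reducing system is \emph{Parikh-reducing} if $\abs r_a\leq\abs\ell_a$ for all rules $\ell\to r$ and all letters $a$. It is \emph{subword-reducing} if $r$ is always a subword of $\ell$. A \emph{Church-Rosser system} is a finite, confluent and length-reducing system. Here the normal form is the unique shortest word of its class.

A system $S$ is \emph{$\varphi$-invariant} if $\varphi(\ell)=\varphi(r)$ for all its rules. Then $\varphi$ induces a homomorphism $A^*/S\to M$, and each language recognized by $\varphi$ is a union of classes. If $S$ is a $\varphi$-invariant Church-Rosser system of finite index, then $A^*/S$ is a \emph{Church-Rosser representation} of $\varphi$.

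\paragraph*{Growth rates}
Logarithms are to base two. Let $\exp^{0}(x)=x$, $\exp^{h+1}(x)=2^{\exp^h(x)}$ and $\tow(h)=\exp^h(1)$. The number $\log^*x$ is the least $h\geq 0$ with $x\leq\tow(h)$. Implied constants are absolute unless stated otherwise.

\section{Church-Rosser systems of small index}\label{sec:upper}
\subsection{Outline}
Suppose that every word $u$ has a representative $\gamma(u)$ of length less than $D$ which depends only on $\varphi(u)$. As in \cite{DKRW15,Wal17}, we use $\Delta$-rules to shorten high powers of short words, and $\Omega$-rules $\omega u\omega'\to\omega\gamma(u)\omega'$ to shorten the text between two markers. In those papers the markers are ordered, a rule may only use maximal markers, and the representatives are designed not to create larger markers. The length of the irreducible words is then bounded exponentially in the number of markers.

We do not order the markers, and we allow $\gamma(u)$ to create new ones. Instead, we require that any two occurrences of markers are at distance at least $D$. Suppose that an $\Omega$-rule has been applied to a word. If the rule used the first and the last marker, then the text between them is in its final form. Otherwise this text still has length at least $D$, so it can be replaced by its representative in one further step. This is the reason for confluence. The index is governed by the length of the markers, which is bounded in Lemma~\ref{lem:marker}.

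\subsection{Markers}
The following lemma is a quantitative form of Krieger's marker lemma. Closely related statements are known in string algorithms; compare the partitioning sets of \cite{BGP20}. We include a proof since we need strict separation.

\begin{lemma}\label{lem:marker}
Let $m=\abs A$ and $D=2^h$ with $h\geq1$. There are a number $k\in\Oh(D\log^*(mD))$ with $k\geq4D$ and a set $\Omega\subseteq A^k$ of \emph{markers} with the following properties.
\begin{enumerate}[{(M}1{)}]
\item In every word, distinct occurrences of markers start at distance at least $D$.
\item A word of length at least $3k$ which has no marker as a factor is of the form $xzy$, where $\abs x=\abs y=k$ and $z$ has a period less than $D$.
\item A word with a period less than $D$ has no marker as a factor.
\end{enumerate}
\end{lemma}
\begin{proof}
We select positions in bi-infinite words $(a_i)_{i\in\Z}$. A selection has \emph{radius} $r$ if the word $a_{i-r}\cdots a_{i+r}$ alone determines whether $i$ is selected. The \emph{name} of position $i$ is $a_i\cdots a_{i+2D-1}$. Let $P_0$ consist of the positions whose name has no period less than $D$. This selection has radius $2D$. Distinct elements of $P_0$ at distance less than $D$ have distinct names, since otherwise their distance would be a period of the name.

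We construct $P_0\supseteq P_1\supseteq\cdots\supseteq P_h$ such that distinct elements of $P_j$ are at distance at least $2^j$, and each element of $P_{j-1}$ is at distance less than $2^j$ from some element of $P_j$. Given $P_{j-1}$, join two of its elements by an edge if their distance is less than $2^j$. Any maximal independent set of this graph can serve as $P_j$. Each vertex has at most one neighbour on either side, and the names form a proper colouring with at most $m^{2D}$ colours.

We reduce the number of colours by the method of \cite{CV86}. Write the current $c$ colours as bit strings of length $\lceil\log c\rceil$. For a vertex $v$, let $\iota$ be the first place at which the colours of $v$ and of its right neighbour differ. If there is no right neighbour, let $\iota$ be the first place. The new colour of $v$ is the pair consisting of $\iota$ and the bit of its old colour at place $\iota$. If $v$ and its right neighbour choose the same $\iota$, then their bits differ. Hence the new colouring is proper, and it has at most $2\lceil\log c\rceil$ colours. This is less than $c$ for $c>6$, and for large $c$ two rounds leave at most $\log c$ colours. Therefore six colours are reached after $\Oh(\log^*(m^{2D}))=\Oh(\log^*(mD))$ rounds. In six further rounds, one for each colour, we put into $P_j$ all vertices of that colour which have no neighbour in $P_j$ yet. The result is a maximal independent set.

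A round only inspects positions at distance less than $2^j$. Thus the radius of $P_j$ exceeds that of $P_{j-1}$ by $\Oh(2^j\log^*(mD))$. Since $2+4+\dots+2^h<2D$, the selection $P_h$ has a radius $r\in\Oh(D\log^*(mD))$, which we may take to be at least $2D$. For the same reason, each element of $P_0$ is at distance less than $2D$ from $P_h$. Let $k=2r+1$, and let $\Omega$ be the set of words of length $k$ whose central position is selected by $P_h$.

Every finite word extends to a bi-infinite one, so (M1) holds. If a marker had a period $p<D$, then its periodic extension would contain two occurrences of it at distance $p$. This proves (M3).

For (M2), let $w=xzy$ contain no marker, where $\abs x=\abs y=k\leq\abs z$, and extend $w$ to a bi-infinite word. No position of $z$ belongs to $P_0$. Indeed, there would be an element of $P_h$ at distance less than $2D$ from it, and the marker centred there would lie in $w$ because $k\geq r+2D$. So every factor of $z$ of length $2D$ has a period less than $D$. Now suppose that a prefix $z'$ of $z$ with $\abs{z'}\geq2D$ has a period $p<D$, and let $a$ be the next letter of $z$. The last $2D$ letters of $z'a$ have a period $q<D$. By Theorem~\ref{thm:fw}, the last $2D-1$ letters of $z'$ have the period $\gcd(p,q)$. The letters $p$ places and $q$ places before $a$ are therefore equal, and the second of them is $a$. Hence $z'a$ has period $p$. By induction, $z$ has a period less than $D$.
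\end{proof}

\subsection{Arbitrary finite monoids}
A \emph{choice of representatives} for $\varphi:A^*\to M$ is a map $\gamma:A^*\to A^*$ such that $\varphi(\gamma(u))=\varphi(u)$ and $\gamma(u)$ depends only on $\varphi(u)$. In particular, $\gamma(\gamma(u))=\gamma(u)$.

\begin{theorem}\label{thm:upper}
Let $\varphi:A^*\to M$ be a homomorphism with $\abs A=m$ and $\abs M=n$. Let $D\geq2$, and let $\gamma$ be a choice of representatives with $\abs{\gamma(u)}<D$ for all $u$. Then there is a $\varphi$-invariant Church-Rosser system $S$ with the following properties.
\begin{enumerate}[a)]
\item Each rule either deletes a nonempty factor or replaces a factor $u$ with $\abs u\geq D$ by $\gamma(u)$.
\item The irreducible words have length $\Oh(Dn+D^2\log^*(mD))$.
\item If $m\geq2$, then the index and the number of rules are at most $m^{\Oh(D\log^*(mD))}$.
\item The induced homomorphism $A^*/S\to M$ is injective on every subgroup of $A^*/S$.
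\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\varphi$ is surjective and, at the cost of a factor of two, that $D$ is a power of two. Take $k$ and $\Omega$ from Lemma~\ref{lem:marker}, and put $t=2k+n+D$. Let $\Delta$ be the set of primitive words of length less than $D$. For $\delta\in\Delta$ let $\pi_\delta$ be the cycle length of $\varphi(\delta)$. Define $T=T_\Delta\cup T_\Omega$ by
\begin{align*}
T_\Delta&=\set{\delta^{t+\pi_\delta}\to\delta^t}{\delta\in\Delta},\\
T_\Omega&=\set{\omega u\omega'\to\omega\gamma(u)\omega'}{\omega,\omega'\in\Omega,\ \abs u\geq D}.
\end{align*}
All these rules are length-reducing, $\varphi$-invariant and of the form stated in a). The system $T$ may be infinite; we pass to a finite subsystem below. The first lemma is a variant of the corresponding one in \cite{DKRW15}, with exponents depending on $\delta$.

\begin{lemma}\label{lem:delta}
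The system $T_\Delta$ is confluent.
\end{lemma}
\begin{proof}
Consider overlapping occurrences of the left sides belonging to $\delta$ and $\delta'$. Suppose first that they share fewer than $2D$ positions. Then the shared part is a suffix of one and a prefix of the other. The two sides of a rule have the same first $2D$ letters and the same last $2D$ letters, so the two steps commute.

Otherwise the shared part has the period $\gcd(\abs\delta,\abs{\delta'})$ by Theorem~\ref{thm:fw}. It begins with a conjugate of $\delta$ and also with a conjugate of $\delta'$. These are primitive, so $\abs\delta=\abs{\delta'}$ and the words $\delta,\delta'$ are conjugate. Hence $\pi_\delta=\pi_{\delta'}$. The union of the two occurrences has period $\abs\delta$, and both steps delete a factor of length $\pi_\delta\abs\delta$ from it. They give the same word.
\end{proof}

Write $\overline w$ for the normal form of $w$ with respect to $T_\Delta$. If $w$ contains a marker, then its \emph{head} is the shortest prefix containing a marker, and its \emph{tail} is the shortest suffix containing a marker. We call $w$ \emph{framed} if $w=pus$, where $p$ is the head, $s$ is the tail, and
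\[
\abs u\geq D\quad\text{or}\quad u=\gamma(u).
\]
In this case $u$ is the \emph{core} of $w$. Define
\[
\rho(w)=\begin{cases}\overline p\,\gamma(u)\,\overline s&\text{if $w$ is framed with head $p$, core $u$ and tail $s$,}\\ \overline w&\text{if $w$ is not framed.}\end{cases}
\]
A head ends with a marker and a tail begins with one. Therefore $w\RAS{T}\rho(w)$ for all $w$.

\begin{lemma}\label{lem:invariant}
If $w\RA{T}w'$, then $\rho(w)=\rho(w')$.
\end{lemma}
\begin{proof}
First let $w=y\omega v\omega'z$ and $w'=y\omega\gamma(v)\omega'z$ with $\omega,\omega'\in\Omega$ and $\abs v\geq D$. Both words have the head $p$ of $y\omega$ and the tail $s$ of $\omega'z$. Write $y\omega=px$ and $\omega'z=x's$, so that
\[
w=p\,(xvx')\,s\qquad\text{and}\qquad w'=p\,(x\gamma(v)x')\,s.
\]
The word $w$ is framed since $\abs v\geq D$. By (M1), each of $x$ and $x'$ is empty or has length at least $D$. Thus $x\gamma(v)x'$ equals $\gamma(v)$ or has length at least $D$, and $w'$ is framed as well. The two cores have the same image under $\varphi$. Hence $\rho(w)=\rho(w')$.

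Now let $w=y\delta^{t+\pi_\delta}z$ and $w'=y\delta^tz$. Put
\[
y'=y\delta^k,\qquad z'=\delta^kz,\qquad f=\delta^{n+D+\pi_\delta},\qquad f'=\delta^{n+D}.
\]
Then $w=y'fz'$ and $w'=y'f'z'$. Moreover $\varphi(f)=\varphi(f')$, and both $f$ and $f'$ have length at least $D$. By (M3), an occurrence of a marker in $w$ or $w'$ starts in $y$ or ends in $z$. As its length is $k$, it lies in $y'$ or in $z'$. There are three cases.

If neither $y'$ nor $z'$ contains a marker, then neither word is framed, and $\overline w=\overline{w'}$.

If both contain a marker, then $w$ and $w'$ have the same head and the same tail. They are framed, with cores of the form $xfx'$ and $xf'x'$. These have the same image under $\varphi$, so $\rho(w)=\rho(w')$.

By symmetry, it remains to treat the case that $z'$ contains a marker and $y'$ does not. Write $z'=z_1z_2$, where $z_1$ is the head of $z'$. By (M3), $\delta^k$ is a prefix of $z_1$. The heads of $w$ and $w'$ are $p=y'fz_1$ and $p'=y'f'z_1$. Consequently $p\RA{T_\Delta}p'$ and $\overline p=\overline{p'}$. We have $w=pz_2$ and $w'=p'z_2$, and the tail of both words is the tail of $z'$. Thus either both are framed, with the same core and tail, or neither is framed. In both situations $\rho(w)=\rho(w')$.
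\end{proof}

By Lemma~\ref{lem:invariant}, every descendant of $w$ reduces to $\rho(w)$. So $T$ is confluent.

\begin{lemma}\label{lem:count}
The words in $\IRR_T(A^*)$ have length $\Oh(D(n+k))$. If $m\geq2$, there are at most $m^{\Oh(k)}$ of them.
\end{lemma}
\begin{proof}
Consider first an irreducible word without markers. By (M2), it has length less than $3k$ or is of the form $xzy$, where $\abs x=\abs y=k$ and $z$ is a prefix of a power of some $\delta\in\Delta$. Since no $\Delta$-rule applies, $\abs z<(t+n)D$. The word $z$ is determined by $\delta$ and $\abs z$. For $m\geq2$, the number of irreducible words without markers is therefore at most
\[
m^{3k}+m^{2k}\cdot m^D\cdot(t+n)D.
\]
This is $m^{\Oh(k)}$, because every element of $M$ has a representative of length less than $D$ and so $n\leq m^D$.

An irreducible word with a marker can be written as $yvz$, where $v$ reaches from the start of the first marker to the end of the last one. The words $y$ and $z$ are irreducible and contain no marker. Furthermore $\abs v<2k+D$, since otherwise $v$ is the left side of an $\Omega$-rule. Both assertions follow.
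\end{proof}

Call a $T$-reducible word \emph{minimal} if all its shorter factors are irreducible. Such a word is a left side of $T$, and it consists of an irreducible word followed by one letter. Let $S$ contain one rule of $T$ for each minimal reducible word. Then $\abs S\leq m\abs{\IRR_T(A^*)}$, and $S$ has the same irreducible words as $T$. Every maximal $S$-derivation from $w$ thus ends in the $T$-normal form of $w$. Hence $S$ is a Church-Rosser system defining the same congruence as $T$. This proves a), b) and c).

For d), let $v$ be a word whose class lies in a subgroup $H$ of $A^*/S$ and has the same image in $M$ as the identity of $H$. Then $\varphi(v)$ is idempotent. It suffices to show that $v^j$ and $v^{j+1}$ are congruent for some $j\geq1$, and we may assume $v\neq1$.

Suppose that some power $v^i$ contains a marker. For all $j\geq2i+D$ the word $v^j$ is framed. Its head and tail are those of $v^i$, and its core is $xv^{j-2i}x'$ with $x,x'$ independent of $j$. As $\varphi(v)$ is idempotent, we get $\rho(v^j)=\rho(v^{j+1})$.

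Suppose that no power of $v$ contains a marker. Applying (M2) to a high power shows that $v^{D+1}$ has a period $p<D$. By Theorem~\ref{thm:fw} it has the period $\gcd(p,\abs v)$, so $v=\delta^i$ for some $\delta\in\Delta$. Since $\varphi(\delta)^i$ is idempotent, $\pi_\delta$ divides $i$. Therefore $v^{t+1}\RAS{T_\Delta}v^t$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\varphi:A^*\to M$ be a homomorphism with $\abs A=m\geq2$ and $\abs M=n\geq2$. For every weight there is a weight-reducing, $\varphi$-invariant Church-Rosser system $S$ such that
\[
\abs{A^*/S}\leq m^{\Oh(n\log^*(mn))}
\]
and every subgroup of $A^*/S$ embeds into $M$. The implied constant does not depend on the weight.
\end{corollary}
\begin{proof}
For each element of $\varphi(A^*)$ choose a representative of minimal weight. A word $u$ with $\abs u\geq n$ has two distinct prefixes with the same image, so a nonempty factor can be deleted without changing $\varphi(u)$. Hence all representatives have length less than $n$, and $\gamma(u)$ has smaller weight than $u$ whenever $\abs u\geq n$. Apply Theorem~\ref{thm:upper} with $D=n$.
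\end{proof}

\section{Beyond Length}\label{sec:beyond}
By part a) of Theorem~\ref{thm:upper}, the system $S$ is Parikh-reducing or subword-reducing whenever the replacements $u\to\gamma(u)$ with $\abs u\geq D$ have this property. For commutative monoids it is enough to count the letters separately, as in \cite{Wal17}.

\begin{proposition}\label{prop:comm}
Let $\varphi:A^*\to M$ be a homomorphism to a commutative monoid, with $\abs A=m\geq2$ and $\abs M=n$. There is a Parikh-reducing, $\varphi$-invariant Church-Rosser system of index at most $m^{\Oh(mn\log^*(mn))}$.
\end{proposition}
\begin{proof}
Let $A=\{a_1,\dots,a_m\}$, and define $\varphi':A^*\to M^m$ by $\varphi'(u)=(\varphi(a_i)^{\abs u_{a_i}})_{1\leq i\leq m}$. As $M$ is commutative, every $\varphi'$-invariant system is $\varphi$-invariant. Put $\gamma(u)=a_1^{e_1}\cdots a_m^{e_m}$, where $e_i\geq0$ is minimal with $\varphi(a_i)^{e_i}=\varphi(a_i)^{\abs u_{a_i}}$. This is a choice of representatives for $\varphi'$ with $e_i<n$ and $e_i\leq\abs u_{a_i}$. Apply Theorem~\ref{thm:upper} to $\varphi'$ with $D=mn$.
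\end{proof}

For arbitrary monoids we first pass to a code whose words all contain the same letters. The step which combines two systems is taken from \cite{DKW12,DKRW15}, with a set of separators in place of a single one.

\begin{theorem}\label{thm:subword}
For every alphabet $A$ there is a constant $c$ with the following property. For each homomorphism $\varphi:A^*\to M$ with $\abs M=n\geq2$ there is a subword-reducing, $\varphi$-invariant Church-Rosser system whose irreducible words have length at most $n^c$. In particular, for fixed $A$ its index is at most $2^{n^{\Oh(1)}}$.
\end{theorem}
\begin{proof}
Let $K\subseteq A^+$ be a finite nonempty prefix code. A letter of $A$ is \emph{mixed} if it occurs in some but not all words of $K$. A system over the alphabet $K$ is \emph{good} if it is finite, confluent and $\varphi$-invariant, and its rules are subword-reducing when read over $A$. The last condition excludes infinite derivations. Lengths are measured over $A$ unless stated otherwise.

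We show by induction on $j$ that there is a polynomial $F_j$ with nonnegative coefficients, depending only on $j$ and $\abs A$, such that the following holds. If $K$ has at most $j$ mixed letters and its words have length at most $L$, then there is a good system over $K$ whose irreducible words have length at most $F_j(n,L)$. The theorem is the case $K=A$, $L=1$, $j=\abs A$.

Let $j=0$, so that all words of $K$ contain the same letters. For $\varphi|_{K^*}$ choose representatives which are shortest over $K$. They consist of fewer than $n$ code words and so have length less than $D=nL$. If $u$ consists of at least $D$ code words, then $\gamma(u)$ is shorter than $u$. It is also a subword of $u$, since its $i$-th letter occurs in the $i$-th code word of $u$. Theorem~\ref{thm:upper}, applied over $K$, now yields a good system. As $\abs K\leq(\abs A+1)^L$, part b) gives a polynomial bound $F_0$.

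Let $j>0$. We may assume that there is a mixed letter $b$. Let $K_1$ be the set of words of $K$ containing $b$, and let $K_0=K\setminus K_1$. By induction there is a good system $R$ over $K_0$ whose irreducible words have length at most $L_0=F_{j-1}(n,L)$. The set
\[
K'=\IRR_R(K_0^*)\,K_1
\]
is a finite prefix code whose words have length at most $L_0+L$. All of them contain $b$, and a letter which is not mixed for $K$ is not mixed for $K'$. By induction there is a good system $T$ over $K'$ whose irreducible words have length at most $L_1=F_{j-1}(n,L_0+L)$. Over $K$ define
\[
S=R\cup\set{x\ell\to xr}{x\in K_1,\ (\ell\to r)\in T}.
\]
This system is finite, $\varphi$-invariant and subword-reducing over $A$.

We check the overlaps over $K$. Those within $R$ resolve. A left side $x\ell$ begins and ends with elements of $K_1$, and its factors over $K_0$ are $R$-irreducible. So it does not overlap a left side of $R$. If two left sides of the form $x\ell$ overlap, then their union is $x'w$ with $x'\in K_1$ and $w\in K'^*$. Both steps are $T$-steps on $w$, because the factorization over $K'$ is determined by the positions of the elements of $K_1$. Conversely, $w\RA{T}w'$ always implies $x'w\RA{S}x'w'$, since each code word of $w$ is preceded in $x'w$ by an element of $K_1$. The confluence of $T$ therefore resolves the overlap, and $S$ is good.

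An $S$-irreducible word lies in $\IRR_R(K_0^*)$ or has the form $yxwz$ with $y,z\in\IRR_R(K_0^*)$, $x\in K_1$ and $w\in\IRR_T(K'^*)$. Its length is at most $2L_0+L+L_1$, which we take as $F_j(n,L)$.
\end{proof}

\section{Complexity of Church-Rosser representations}\label{sec:lower}
We now show that Corollary~\ref{cor:upper} is optimal. Throughout this section let $\abs A=m\geq2$ and $n\geq2$, and let
\[
\varphi_n:A^*\to\Z/n\Z,\qquad\varphi_n(w)=\abs w\bmod n.
\]
A system is $\varphi_n$-invariant if and only if the language $(A^n)^*$ is a union of its classes. In a $\varphi_n$-invariant Church-Rosser system, each step shortens a word by a positive multiple of $n$. In particular, all words of length less than $n$ are irreducible. This observation is the lower bound of \cite{Wal17}. To go further we have to use confluence.

We need the following well-known consequence of the shift graph argument \cite{EH68,Lin92}.

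\begin{lemma}\label{lem:ramsey}
Colour the increasing $r$-tuples over $\{1,\dots,R\}$ with $C$ colours. If $R>\exp^{r-1}(kC)$, then there are $i_1<\dots<i_{r+k-1}$ such that the $k$ tuples $(i_s,\dots,i_{s+r-1})$, $1\leq s\leq k$, have the same colour.
\end{lemma}
\begin{proof}
Call such a sequence of $k$ tuples a monochromatic path of length $k$, and suppose that there is none. Add to the colour of each tuple the greatest length of a monochromatic path ending in it. The resulting colouring $\chi$ has at most $kC$ colours. It is \emph{proper}, in the sense that $\chi(i_1,\dots,i_r)\neq\chi(i_2,\dots,i_{r+1})$ whenever $i_1<\dots<i_{r+1}$.

For $r\geq2$, a proper colouring $\chi$ of $r$-tuples with $c$ colours yields a colouring of $(r-1)$-tuples with at most $2^c$ colours, namely
\[
\chi'(i_1,\dots,i_{r-1})=\set{\chi(i_1,\dots,i_{r-1},i)}{i_{r-1}<i\leq R}.
\]
It is proper, because $\chi(i_1,\dots,i_r)$ belongs to $\chi'(i_1,\dots,i_{r-1})$ but not to $\chi'(i_2,\dots,i_r)$. After $r-1$ such steps we have a proper colouring of $1$-tuples, which is injective. Hence $R\leq\exp^{r-1}(kC)$, a contradiction.
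\end{proof}

\begin{theorem}\label{thm:lower}
Let $S$ be a $\varphi_n$-invariant Church-Rosser system, and put $d=\lfloor n/2\rfloor$ and $q=m^d$. If $k\geq4$ and $q\geq\tow(3k)$, then more than $q^{k-1}$ words of length $kd$ are irreducible. Consequently, there is an absolute constant $c>0$ such that for all $m,n\geq2$ and all such $S$,
\[
\abs{A^*/S}\geq m^{c\,n\log^*(mn)}.
\]
\end{theorem}
\begin{proof}
Call the $q$ words of length $d$ \emph{blocks}, and let $\lambda(w)$ be the length of the normal form of $w$. Append a block $b$ to the normal form of $w$. The resulting word is irreducible, or it loses at least $n\geq2d$ letters when it is reduced. Hence
\begin{equation}\label{eq:step}
\lambda(wb)=\lambda(w)+d\qquad\text{or}\qquad\lambda(wb)\leq\lambda(w)-d.
\end{equation}
Assume that at most $q^{k-1}$ words of length $kd$ are irreducible, and let $R=\tow(3k-2)$. We first find blocks $b_1,\dots,b_R$ such that
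\begin{enumerate}[(i)]
\item $b_{i_1}\cdots b_{i_k}$ is reducible whenever $i_1<\dots<i_k$, and
\item $b_z$ is not a factor of $b_xb_y$ whenever $x<y<z$.
\end{enumerate}
Choose the blocks independently and uniformly at random. A given tuple violates (i) with probability at most $1/q$. A given triple violates (ii) with probability at most $(d+1)/q$. Since $q\geq2^{2^R}$, we have $R^3\leq R^k\leq2^{R^2}\leq\sqrt q$. Also $d\leq\log q$. The total probability of failure is therefore at most $(\log q+2)/\sqrt q<1$, and suitable blocks exist.

Next we colour the tuples $i_1<\dots<i_{2k-1}$. Put $w_j=b_{i_1}\cdots b_{i_j}$. By (i),
\[
\lambda(w_k)\leq kd-n\leq(k-2)d.
\]
Since $\lambda(w_{2k-1})\geq0$, the second alternative in \eqref{eq:step} cannot hold in all $k-1$ steps from $w_k$ to $w_{2k-1}$. Let $j$ be minimal with $k\leq j\leq2k-2$ and $\lambda(w_{j+1})=\lambda(w_j)+d$. The colour of the tuple is $(j,\lambda(w_j))$. By the minimality of $j$ we have $\lambda(w_j)\leq(k-2)d$. Moreover $\lambda(w_j)\equiv jd\pmod n$, so there are at most $k^2$ colours.

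As $k^3<\tow(k)$, we have $R>\exp^{2k-2}(k^3)$. Lemma~\ref{lem:ramsey} gives a subsequence $u_1,\dots,u_{3k-2}$ of $b_1,\dots,b_R$ in which the $k$ tuples of $2k-1$ consecutive blocks all have the same colour $(j,\ell)$. For $1\leq s\leq k$ let $f_s$ be the normal form of $u_s\cdots u_{s+j-1}$. Then
\[
\abs{f_s}=\ell\leq(k-2)d\qquad\text{and}\qquad\lambda(u_s\cdots u_{s+j})=\ell+d.
\]
For $s<k$, the words $f_su_{s+j}$ and $u_sf_{s+1}$ are both congruent to $u_s\cdots u_{s+j}$, and both have length $\ell+d$. A class has only one shortest word, so
\[
f_su_{s+j}=u_sf_{s+1}
\]
holds in $A^*$. Combining these equations for $s=1,\dots,k-1$ gives
\[
f_1\,u_{j+1}\cdots u_{j+k-1}=u_1\cdots u_{k-1}\,f_k.
\]
Since $\abs{f_1u_{j+1}}\leq(k-1)d$, the block $u_{j+1}$ is a factor of $u_1\cdots u_{k-1}$. It is thus a factor of $u_su_{s+1}$ for some $s\leq k-2$. As $j\geq k$, this contradicts (ii) and proves the first assertion.

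For the second assertion put $k=\lfloor(\log^*q-1)/3\rfloor$. If $k\geq4$, then $q\geq\tow(3k)$ and the index exceeds $q^{k-1}$. Otherwise $\log^*q\leq12$, and the index is at least $q$ because all blocks are irreducible. In both cases the index is at least $q^{c'\log^*q}$ for an absolute constant $c'>0$. Finally, $d\geq n/3$, and $mn\leq q^3$ implies $\log^*(mn)\in\Oh(\log^*q)$.
\end{proof}

Corollary~\ref{cor:upper}, Proposition~\ref{prop:comm} and Theorem~\ref{thm:lower} together give the main result.

\begin{corollary}\label{cor:tight}
For $m,n\geq2$, let $\mathrm{cr}(n,m)$ be the least number such that every homomorphism from the free monoid on $m$ letters to a monoid with at most $n$ elements has a Church-Rosser representation of at most this size. Then
\[
\mathrm{cr}(n,m)=m^{\Theta(n\log^*(mn))}.
\]
For fixed $m$, the corresponding number for Parikh-reducing representations of abelian groups, or of commutative monoids, is $2^{\Theta(n\log^*n)}$.
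\end{corollary}

For $n=2$ this says that the words of even length need a representation of size $m^{\Theta(\log^*m)}$. This is superpolynomial, but much smaller than the index $(2^{2m+1}+1)/3$ of the system of Niemann and Waldmann \cite{NW02}, as computed in \cite{Wal17}.

The number of rules is determined up to the factor $\log^*(mn)$ in the exponent. The upper bound is part c) of Theorem~\ref{thm:upper}. Conversely, let $S$ be a $\varphi_n$-invariant Church-Rosser system of finite index. Each $z\in A^n$ has a reducible power, and left sides have length at least $n$. So some left side begins with a conjugate of $z$, and $S$ has at least $m^n/n$ rules.

By Theorem~\ref{thm:upper}, a representation need not introduce new groups. It may, however, be forced to introduce elements which are not invertible. Walter \cite{Wal17} showed that $\varphi_2$ has no commutative representation. A counting argument excludes all groups.

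\begin{proposition}\label{prop:nogroup}
For $m,n\geq2$, no Church-Rosser representation of $\varphi_n$ is a group.
\end{proposition}
\begin{proof}
Suppose that $H=A^*/S$ is such a group. Identify $H$ with the set of irreducible words, and define $\lambda$ as above. Right multiplication by a letter permutes $H$, so
\[
\sum_{h\in H}\sum_{a\in A}\bigl(\lambda(ha)-\lambda(h)\bigr)=0.
\]
A term equals $1$ if the word $ha$ is irreducible. There are exactly $\abs H-1$ such terms, one for each nonempty irreducible word. Each of the other $(m-1)\abs H+1$ terms is at most $1-n\leq-1$. Hence the sum is at most $(2-m)\abs H-2<0$, a contradiction.
\end{proof}

\section{Conclusion}
We have determined the worst-case size of Church-Rosser representations up to a constant factor in the exponent. Cyclic groups are the hardest case, and the factor $\log^*(mn)$ enters both bounds through local symmetry breaking. The optimal bound is attained by representations whose subgroups all embed into the given monoid.

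Some quantitative questions remain. For subword-reducing systems, the exponent in Theorem~\ref{thm:subword} grows quickly with the alphabet, and we have no lower bound beyond Theorem~\ref{thm:lower}. Can the index $2^{\Oh(n\log^*n)}$ be attained by Parikh-reducing or subword-reducing systems for all monoids over a fixed alphabet? One may also minimize the number of rules instead of the index. The system of \cite{NW02} for $\varphi_2$ has at most $m^3$ rules, so the two measures differ. We do not know whether $m^{\Oh(n)}$ rules always suffice.

\end{document}
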